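\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nbd}{\operatorname{Nbd}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Z}{\mathbb Z}

\numberwithin{equation}{section}

\begin{document}

\title[Genus two Goeritz group of $\mathbb S^2 \times \mathbb S^1$]
{A short computation of the genus two Goeritz group of $\mathbb S^2 \times \mathbb S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cho and Koda found a finite presentation of the genus-$2$ Goeritz group of $\mathbb S^2 \times \mathbb S^1$ from actions on trees of primitive disks.
We give a short proof of their theorem which uses no complex of disks, arcs or spheres.
A count of arcs shows that the group preserves a non-separating circle, and the presentation is then read off from the twice-punctured torus.
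\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The {\it Goeritz group} of a Heegaard splitting of a closed orientable $3$-manifold consists of the orientation-preserving homeomorphisms that map each handlebody to itself, taken up to isotopy through such homeomorphisms.
For $\mathbb S^2 \times \mathbb S^1$ there is just one splitting of genus two \cite{W}, and we write $\mathcal G$ for its Goeritz group.

The genus-$2$ Goeritz group of the $3$-sphere was determined in \cite{Ge}, \cite{Sc}, \cite{Ak} and \cite{C}, and those of lens spaces in \cite{C2} and \cite{CK2}.
The usual method is to let the group act on a tree built from disks or spheres.
Cho and Koda \cite{CK} computed $\mathcal G$ in this way.
Their proof uses Gordon's characterization of primitive curves and the structure of the disk complex to produce three trees, and then assembles $\mathcal G$ from stabilizers by Bass--Serre theory.
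Later, Cho, Koda and Seo \cite{CKS} recovered the finite generation of $\mathcal G$ in a more general setting, by means of an arc complex.

The purpose of this note is to prove the theorem of Cho and Koda directly.

\begin{theorem}[\cite{CK}]
The group $\mathcal G$ is presented as
$$\langle\, \epsilon \,\rangle \oplus \langle\, \alpha \mid \alpha^2 = 1 \,\rangle \oplus \langle\, \beta, \gamma, \sigma \mid \gamma^2 = \sigma^2 = (\gamma\beta\sigma)^2 = 1 \,\rangle.$$
\label{thm:presentation}
\end{theorem}

The generators are given by formulas in Section \ref{sec:reducing}.
They are those of \cite{CK}, except that the half twist $\beta$ of that paper has to be composed with one Dehn twist for the last relation to hold (Remark \ref{rem:generators}).

The proof has two steps.
In Section \ref{sec:reducing} we show that only one non-separating circle bounds disks in both handlebodies.
In Section \ref{sec:torus} we cut along this circle and find, from the Birman exact sequence, a subgroup of index four in $\mathcal G$ which is the product of $\Z$ and a free group of rank two.
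Two visible symmetries account for the rest of the group, and the theorem follows at the start of Section \ref{sec:presentation}.

The uniqueness of the circle is due to Cho and Koda \cite[Lemma 2.4]{CK}, who deduce it from a study of primitive disks and of words in a free group.
It was generalized in \cite{CKS}.
That paper is the closest to this one: it too cuts along the circle, sorts arcs by the sides on which they end, and uses slides of a foot of the resulting handle as generators.
Waves and point-pushing are classical tools.
What we add is the observation that counting waves gives the uniqueness at once, and that point-pushing then gives all the relations as well as the generators.

Throughout, $(V, W; \Sigma)$ is the genus-$2$ splitting of $\mathbb S^2 \times \mathbb S^1$, and $\Mod(X)$ is the orientation-preserving mapping class group of a surface $X$.
As usual, we regard $\mathcal G$ as the subgroup of $\Mod(\Sigma)$ of classes extending over both $V$ and $W$.
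Maps are composed from right to left, $t_l$ is the right-handed Dehn twist about a circle $l$, and $\Nbd(\cdot)$ denotes a regular neighborhood.
We often identify circles and maps with their isotopy classes.

\section{The reducing disk}
\label{sec:reducing}

Let $T = \mathbb R^2/\Z^2$ be a Heegaard torus of $\mathbb S^3 = V_1 \cup W_1$, where the horizontal circles bound disks in the solid torus $V_1$ and the vertical ones bound disks in $W_1$.
Let $P, Q \subset T$ be the round disks of radius $1/10$ centered at $p = (0,0)$ and $q = (1/2, 1/2)$.
In each of $V_1$ and $W_1$, glue $P$ to $Q$ by the reflection
$$p + (u, v) \sim q + (u, -v).$$
This gives two genus-$2$ handlebodies $V$ and $W$.
Their common boundary $\Sigma$ is obtained from $S = T - \operatorname{int}(P \cup Q)$ by identifying $\partial P$ with $\partial Q$ to form a circle $c$.
The glued disks become non-separating disks $E_0 \subset V$ and $E_0' \subset W$ with boundary $c$, which are the {\it reducing disks} of \cite{CK}.

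The circles
$$e = \{y = 1/4\}, \quad d = \{y = 3/4\}, \quad e' = \{x = 1/4\}, \quad d' = \{x = 3/4\}$$
bound disks $E, D$ in $V$ and $E', D'$ in $W$, respectively (Figure \ref{fig_torus}).
The Heegaard diagram $(\{c, e\}, \{c, e'\})$ is the connected sum of the genus-$1$ diagrams of $\mathbb S^2 \times \mathbb S^1$ and $\mathbb S^3$, so $(V, W; \Sigma)$ is the required splitting.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=4.2]
\draw[dashed] (-0.15,-0.15) rectangle (0.85,0.85);
\draw[fill=gray!25] (0,0) circle (0.1);
\draw[fill=gray!25] (0.5,0.5) circle (0.1);
\node at (0,0) {$P$};
\node at (0.5,0.5) {$Q$};
\draw[thick] (-0.15,0.25) -- (0.85,0.25) node[right] {$e$};
\draw[thick] (-0.15,0.75) -- (0.85,0.75) node[right] {$d$};
\draw[thick] (0.25,-0.15) -- (0.25,0.85) node[above] {$e'$};
\draw[thick] (0.75,-0.15) -- (0.75,0.85) node[above] {$d'$};
\end{tikzpicture}
\caption{The torus $T$. Opposite dashed sides are identified.}
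\label{fig_torus}
\end{figure}

Let $\varphi : \mathbb R/\Z \to [0,1]$ be the even function that is $0$ on $[0, 1/8]$, is $1$ on $[3/8, 1/2]$, and is linear in between.
Consider the following homeomorphisms of $T$:
\begin{align*}
\alpha(z) &= q - z, & \mu(x, y) &= (x + \varphi(y),\, y),\\
\rho(z) &= -z, & \lambda(x, y) &= (x,\, y + \varphi(x)).
\end{align*}
They preserve $P \cup Q$ and respect the gluing, so they act on $\Sigma$.
There $\alpha$ is a hyperelliptic involution, and
\begin{equation}
\mu = t_e\, t_d^{-1}, \qquad \lambda = t_{d'}\, t_{e'}^{-1}.
\label{eq:twists}
\end{equation}
The generators in Theorem \ref{thm:presentation} are $\alpha$ and
\begin{equation}
\epsilon = t_c, \qquad \sigma = \rho\mu, \qquad \gamma = \rho\lambda, \qquad \beta = \gamma\rho\sigma.
\label{eq:generators}
\end{equation}

\begin{lemma}
We have $\mu(e') = d'$ and $\lambda(e) = d$ up to isotopy in $\Sigma$.
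The classes $\epsilon$, $\alpha$, $\rho$, $\mu$, $\lambda$ belong to $\mathcal G$.
Each of $\epsilon$ and $\alpha$ commutes with all five, and
$$\alpha^2 = \rho^2 = 1, \qquad \rho\mu\rho^{-1} = \mu^{-1}, \qquad \rho\lambda\rho^{-1} = \lambda^{-1}.$$
\label{lem:relations}
\end{lemma}

\begin{proof}
The circle $\mu(e')$ is the graph $x = 1/4 + \varphi(y)$.
The linear isotopy from this graph to $x = 3/4$ misses $P$ and $Q$, because $x \in [1/4, 3/4]$ at the heights of $P$ and $x \in [3/4, 5/4]$ at the heights of $Q$.
So $\mu(e') = d'$, and interchanging the coordinates gives $\lambda(e) = d$.

It follows that each of the five classes preserves $c$, sends $e$ to $e$ or $d$, and sends $e'$ to $e'$ or $d'$.
It thus takes the boundary of a complete meridian system of $V$ to the boundary of another, and likewise for $W$, so it lies in $\mathcal G$.

All five preserve $c$, and hence commute with $\epsilon$.
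The maps $\alpha$ and $\rho$ are commuting involutions of $T$.
Finally, $\alpha$ preserves each of $e, d, e', d'$, while $\rho$ exchanges $e$ with $d$ and $e'$ with $d'$.
The remaining relations now follow from \eqref{eq:twists}.
\end{proof}

Suppose that a circle $l \subset \Sigma$ transverse to $c$ bounds a disk $F$ in $V$.
By the innermost disk argument, we can choose $F$ so that $F \cap E_0$ consists only of arcs.
In particular, if $l$ misses $c$, then $F$ lies in $V_1$.
The same applies to $W$, and so we have the following.
\begin{itemize}
\item[$(*)$] A circle in $\Sigma - c$ that is essential in $T$ is isotopic in $T$ to a horizontal circle if it bounds a disk in $V$, and to a vertical circle if it bounds a disk in $W$.
\end{itemize}

The next lemma is the key step.

\begin{lemma}
A non-separating circle $l \subset \Sigma$ that bounds disks in both $V$ and $W$ is isotopic to $c$.
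Consequently, every element of $\mathcal G$ preserves $c$.
\label{lem:unique}
\end{lemma}

\begin{proof}
Isotope $l$ to meet $c$ minimally, and suppose that $l \cap c \neq \emptyset$.
Then $c$ cuts $l$ into arcs in $S$, none of them boundary-parallel.
Call such an arc a {\it wave at $P$} if both its ends are on $\partial P$, and similarly for $Q$.
Joining the ends of a wave across $P$ or $Q$ gives a circle in $T$, its {\it closure}.

An outermost sub-disk of $F$ cut off by $F \cap E_0$ is a properly embedded disk in $V_1$ whose boundary is the closure of a wave.
Thus some closure bounds a disk in $V_1$.
In the same way, some closure bounds a disk in $W_1$.

The circles $\partial P$ and $\partial Q$ contain equally many endpoints of arcs, and an arc that is not a wave has one endpoint on each.
So there are as many waves at $P$ as at $Q$.
In particular, there are waves at both.

Every closure is essential in $T$.
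Otherwise a wave, say at $P$, would cut off a disk $B$ from $T - \operatorname{int} P$.
This wave is not boundary-parallel in $S$, so $B$ contains $Q$.
But then a wave at $Q$ lies in the annulus $B - \operatorname{int} Q$ and is boundary-parallel, which is impossible.

Each closure of a wave at $P$ is disjoint from each closure of a wave at $Q$.
Since disjoint essential circles in a torus are parallel, all the closures have the same slope.
This is a contradiction, as one is a meridian of $V_1$ and one is a meridian of $W_1$.

Hence $l$ misses $c$, and by $(*)$ it bounds a disk in $T$.
Since $l$ is non-separating in $\Sigma$, this disk contains exactly one of $P$ and $Q$.
Therefore $l$ is parallel to $c$.
\end{proof}

\section{The twice-punctured torus}
\label{sec:torus}

Shrinking $P$ and $Q$ to their centers identifies $\Sigma - c$ with $T - \{p, q\}$.
We use three standard facts about surfaces.
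\begin{enumerate}
\item Cutting along $c$ defines a homomorphism $f \mapsto \bar f$ from the stabilizer of $c$ in $\Mod(\Sigma)$ to $\Mod(T - \{p, q\})$.
Its kernel is the infinite cyclic group $\langle \epsilon \rangle$ \cite[Proposition 3.20]{FM}.
\item The action on $H_1(T)$ gives an isomorphism $\Mod(T - \{p\}) \cong SL_2(\Z)$ \cite[Section 2.2.4]{FM}.
\item (The Birman exact sequence \cite{Bi}, \cite[Theorem 4.6]{FM}.)
The classes in $\Mod(T - \{p, q\})$ that fix both punctures and become trivial when $q$ is filled in form a subgroup $K$.
Pushing $q$ along loops identifies $\pi_1(T - \{p\}, q)$ with $K$.
\end{enumerate}

The isotopy $(x, y) \mapsto (x + t\varphi(y), y)$, $0 \leq t \leq 1$, fixes $p$ and carries $q$ once around the horizontal circle through $q$.
So $\bar\mu$ is the push along this circle, and similarly $\bar\lambda$ is the push along the vertical circle through $q$.
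The two circles form a spine of $T - \{p\}$.
Hence $K$ is the free group with basis $\bar\mu$, $\bar\lambda$.

\begin{lemma}
The subgroup $\langle \mu, \lambda \rangle$ is free of rank two, $\langle \alpha, \rho \rangle$ is isomorphic to $\Z/2 \oplus \Z/2$, and
$$\mathcal G = \bigl( \langle \epsilon \rangle \oplus \langle \mu, \lambda \rangle \bigr) \rtimes \langle \alpha, \rho \rangle.$$
\label{lem:semidirect}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:unique}, $\bar f$ is defined for every $f \in \mathcal G$.
By $(*)$ applied to $f(e)$ and $f(e')$, it preserves the horizontal and the vertical slope of $T$.
As it also preserves orientation, it acts on $H_1(T)$ as $\pm I$.

Let $\chi : \mathcal G \to \Z/2 \oplus \Z/2$ be the homomorphism recording whether $\bar f$ exchanges $p$ and $q$, and whether it acts as $-I$.
Then $\chi(\alpha) = (1, 1)$ and $\chi(\rho) = (0, 1)$.
Since $\alpha$ and $\rho$ are commuting involutions, $\chi$ maps $\langle \alpha, \rho \rangle$ isomorphically onto $\Z/2 \oplus \Z/2$.
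Thus $\mathcal G = \mathcal N \rtimes \langle \alpha, \rho \rangle$, where $\mathcal N = \ker \chi$.

By (2), cutting maps $\mathcal N$ into $K$, and by (1) the kernel of this map is $\langle \epsilon \rangle$.
The elements $\mu, \lambda \in \mathcal N$ commute with $\epsilon$ and map to a free basis of $K$.
Hence they generate a free group of rank two, and $\mathcal N = \langle \epsilon \rangle \oplus \langle \mu, \lambda \rangle$.
\end{proof}

\section{The presentation and its generators}
\label{sec:presentation}

\begin{proof}[Proof of Theorem \ref{thm:presentation}]
Lemma \ref{lem:relations} gives the action in the semidirect product of Lemma \ref{lem:semidirect}.
Therefore
\begin{equation}
\mathcal G = \langle\, \epsilon \,\rangle \oplus \langle\, \alpha \mid \alpha^2 = 1 \,\rangle \oplus \langle\, \rho, \mu, \lambda \mid \rho^2 = (\rho\mu)^2 = (\rho\lambda)^2 = 1 \,\rangle.
\label{eq:presentation}
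\end{equation}
In terms of $\sigma = \rho\mu$ and $\gamma = \rho\lambda$, the last factor is $\langle\, \rho, \sigma, \gamma \mid \rho^2 = \sigma^2 = \gamma^2 = 1 \,\rangle$.
Replacing the generator $\rho$ by $\beta = \gamma\rho\sigma$, so that $\rho = \gamma\beta\sigma$, gives the stated presentation.
\end{proof}

The proof is complete, and it only remains to compare the generators \eqref{eq:generators} with those of \cite{CK}.
By Lemma \ref{lem:relations}, the involution $\sigma$ exchanges $D$ and $E$ and preserves $E'$, while the involution $\gamma$ exchanges $D'$ and $E'$ and preserves $E$.
These are the descriptions given in \cite{CK}.
The next lemma shows that they determine the two involutions up to the central factor $\alpha$, which has no effect on the relations.
It also identifies $\beta$.
Let $h = (t_e t_{e'})^3$ be the half twist about the separating circle $s = \partial \Nbd(e \cup e')$, so that $h^2 = t_s$.

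\begin{lemma}
An element of $\mathcal G$ that preserves each of $e, d, e'$, or each of $e', d', e$, lies in $\langle \epsilon, \alpha \rangle$.
Moreover, $\beta = h\epsilon^{-1}$.
\label{lem:half_twist}
\end{lemma}

\begin{proof}
An element preserving $e, d, e'$ commutes with $\mu$ by \eqref{eq:twists}.
So it preserves $d' = \mu(e')$, and commutes with $\lambda$ as well.
The other case is symmetric.
By \eqref{eq:presentation}, the centralizer of $\langle \mu, \lambda \rangle$ is $\langle \epsilon, \alpha \rangle$, since this free group has trivial center and $\rho$ acts non-trivially on its abelianization.
This proves the first assertion.

The twists $t_1, t_2, t_3$ about $e, e', d$ satisfy the relations of the $4$-strand braid group.
We have $\mu = t_1 t_3^{-1}$ and $\lambda = \mu t_2 \mu^{-1} t_2^{-1}$, and also $h = (t_2 t_1)^3$.
Hence
$$\lambda h = t_1 t_3^{-1} (t_2 t_3 t_2) t_1 t_2 t_1 = t_1 t_2 t_3 t_1 t_2 t_1 =: \Delta.$$
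This is the half-twist braid, which satisfies $\Delta t_i \Delta^{-1} = t_{4-i}$ and $\Delta^2 = (t_1 t_2 t_3)^4$.
So $\Delta$ exchanges $e$ and $d$ and preserves $e'$, just as $\sigma$ does.
It lies in $\mathcal G$ because $h$ preserves $c$, $e$ and $e'$.
Neither $\Delta$ nor $\sigma$ exchanges the sides of $c$, so the first assertion gives $\Delta = \sigma\epsilon^k$ for some $k$.

The chain relation \cite[Proposition 4.12]{FM} says that $(t_1 t_2 t_3)^4$ is the product of the twists about the two boundary circles of $\Nbd(e \cup e' \cup d)$.
Both are parallel to $c$.
Thus $\epsilon^{2k} = \Delta^2 = \epsilon^2$, and $k = 1$.
Finally, $\beta = \rho\lambda\rho\sigma = \lambda^{-1}\sigma = \lambda^{-1}\Delta\epsilon^{-1} = h\epsilon^{-1}$.
\end{proof}

\begin{remark}
In \cite{CK}, $\beta$ is described as a half twist about $s$.
With $h$ in place of $\beta$, the last relation becomes $(\gamma h \sigma)^2 = \epsilon^2$.
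No other choice of the involutions $\gamma$ and $\sigma$ removes this discrepancy.
Indeed, the relations of Theorem \ref{thm:presentation} force $\beta^2$ to vanish in the abelianization of $\Mod(\Sigma)$.
That group is $\Z/10$, generated by the class of any non-separating twist \cite[Section 5.1]{FM}, and $t_s = (t_e t_{e'})^6$ represents $12 \neq 0$ in it.
So the factor $\epsilon^{-1}$ in Lemma \ref{lem:half_twist} has to be understood in the definition of $\beta$.
The abstract presentation stated in \cite{CK} is not affected.
\label{rem:generators}
\end{remark}

\end{document}
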